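\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\Din}{\Delta^{\mathrm{in}}}
\newcommand{\Da}{\Delta^{\mathrm{out}}_{\mathrm a}}
\newcommand{\De}{\Delta^{\mathrm{out}}_{\mathrm e}}
\newcommand{\Sm}{S^{-,k_0}_{\mathrm a,\eps}}
\newcommand{\Sp}{S^{+,k_0}_{\mathrm a,\eps}}

\title{Straight-line barriers for Galerkin discretizations\\ of fast-slow PDEs with transcritical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
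Engel and Kuehn used a blow-up in three charts to continue the attracting slow manifolds of a Galerkin truncated fast-slow reaction-diffusion system through a transcritical singularity. We give a short, direct proof of their theorem. An energy estimate reduces the problem to two differential inequalities for the spatial mean. The alternative between exchange of stability and a jump is then decided by one straight line, which solutions cannot cross. The estimates for solutions are uniform in the truncation level and hold for the PDE itself. In the jump case we improve the exit estimate from $\cO(\eps^{1/4})$ to $\cO(\eps^{1/2})$ and find the sharp bound on the higher modes.
\end{abstract}

\section{Introduction}

We consider the fast-slow reaction-diffusion system
\begin{equation}\label{eq:pde}
\begin{aligned}
\partial_t u&=\partial_x^2u+u^2-v^2+\mu\eps+H^u(u,v,\eps),\\
\partial_t v&=\eps\big(\partial_x^2v+1+H^v(u,v,\eps)\big)
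\end{aligned}
\end{equation}
on $[-a,a]$ with homogeneous Neumann boundary conditions. Here $\mu\in\mathbb R$, $0<\eps\ll1$, and $H^u,H^v$ are smooth functions with
\begin{equation}\label{eq:hot}
H^u=\cO(u^3,u^2v,uv^2,v^3,\eps u,\eps v,\eps^2),\qquad H^v=\cO(u^2,uv,v^2,\eps).
\end{equation}
For $\eps=0$, the constant equilibria near the origin form two curves tangent to $u=\pm v$, which attract where $u<0$. For $\eps>0$, the drift of $v$ carries solutions along the branch $u\approx v<0$ into the origin, where normal hyperbolicity fails. The question is where they go next.

\subsection*{Background}

For constant solutions, \eqref{eq:pde} is a planar ODE. Lebovitz and Schaar \cite{LS} analyzed its exchange of stability. Krupa and Szmolyan \cite{KS} showed by blow-up that the attracting slow manifold turns onto the branch $u\approx-v<0$ if $\mu<1$, and leaves along the fast fibre if $\mu>1$. Upper and lower solutions have been applied to exchange of stability in ODEs \cite{NS} and in parabolic systems \cite{BNS,Nef}, but a spectral truncation does not inherit the comparison principle.

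Engel and Kuehn \cite{EK} extended the result of \cite{KS} to the Galerkin truncation of \eqref{eq:pde} at any number $k_0$ of modes. They blow up the origin together with the domain length, expand centre manifolds in the entry chart, and invoke the planar analysis of \cite{KS,EKd} in the rescaling and exit charts.

\subsection*{Main result}

Let $\Sm$ be an attracting slow manifold of the truncated system near the branch $u\approx v<0$. We prove the main theorem of \cite{EK} (Theorems 1.1 and 5.1 there) in the following form. The detailed version is Theorem~\ref{thm:detail}.

\begin{theorem}\label{thm:main}
Let $k_0\in\N$ and $\mu\ne1$. For all sufficiently small $\eps>0$, the manifold $\Sm$ continues past the origin as follows.
\begin{itemize}
\item (exchange of stability) If $\mu<1$, its part in an $\eps$-independent neighbourhood of the constant functions continues in a thin tube around the attracting branch $u\approx-v<0$, and contains a slow manifold of that branch.
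\item (jump) If $\mu>1$ and $0<\theta<\mu-1$, the part on which the spatial variance of $v$ is at most $\theta\eps$ continues within distance $\cO(\sqrt\eps)$ of $\{u>0,\ v=0\}$.
\end{itemize}
Nearby solutions follow the same routes, with constants independent of $k_0$, and so do solutions of the PDE \eqref{eq:pde}.
\end{theorem}

The statement in \cite{EK} leaves the size of the entry neighbourhood open, while its proof restricts the variance of $v$ to be below $|\mu-1|\eps$; see Remark~\ref{rem:compare}. We need no such restriction for $\mu<1$. For $\mu>1$ we show that it is necessary.

The idea of the proof is as follows. For the planar system $u'=u^2-v^2+\mu\eps$, $v'=\eps$, we have
\[
(u-\lambda v)'=(\lambda^2-1)v^2+(\mu-\lambda)\eps\qquad\text{on the line }u=\lambda v.
\]
If $\lambda>0$ lies strictly between $\mu$ and $1$, both terms have the sign of $\mu-1$. So the whole line is a barrier, with enough margin to absorb \eqref{eq:hot}. The higher modes add the variance of $u$ minus the variance of $v$ to the equation for the mean of $u$. The first of these is damped quickly and disappears after a quadratic correction of the mean. The second only lowers $\mu$.

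\subsection*{Related recent work}

The Galerkin blow-up has also been carried out for the fold \cite{EHKPPZ}. Slow manifolds for the PDE in the normally hyperbolic regime are constructed in \cite{HK}. A blow-up on the real line, with a spatially constant slow variable, gives exchange of stability for scalar equations in \cite{JKM}.

Our tools are classical. Controlling the deviation from the spatial mean by Poincar\'e's inequality goes back at least to Conway, Hoff and Smoller \cite{CHS}. Berglund and Nader \cite{BN} use the same splitting near a transcritical point of a scalar stochastic PDE. Barrier arguments for the planar problem appear in \cite{NS}, and the invariant diagonal at $\mu=1$ organizes the rescaling chart in \cite{KS}. The slope estimate of Section~\ref{sec:manifolds} is a cone argument of the kind used in Fenichel theory \cite{Fen,Jones}. The simplification comes from combining a tilted line with the corrected mean, which treats the whole passage at once. We use no result of \cite{EK}, \cite{KS} or \cite{EKd}.

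\subsection*{Structure of the paper}

Section~\ref{sec:galerkin} derives the two inequalities for the mean. Section~\ref{sec:barrier} follows solutions through the singularity. Section~\ref{sec:manifolds} identifies the continuation of $\Sm$ as a slow manifold when $\mu<1$. Section~\ref{sec:main} collects the results, and Section~\ref{sec:end} concludes.

\section{Analysis of the Galerkin system near the origin}\label{sec:galerkin}

\subsection{Setting and solution theory}

For a function $\psi$ on $[-a,a]$ we write
\[
\bar\psi=\frac1{2a}\int_{-a}^a\psi\,dx,\qquad \tilde\psi=\psi-\bar\psi,\qquad
\langle\psi,\chi\rangle=\overline{\psi\chi},\qquad \|\psi\|^2=\langle\psi,\psi\rangle,\qquad [\psi]=2a\|\psi_x\|.
\]
Thus $\|\tilde\psi\|^2$ is the spatial variance. With $\kappa=(\pi/2a)^2$ we have
\begin{equation}\label{eq:poincare}
\|\tilde\psi\|_\infty\le[\psi],\qquad \kappa\|\tilde\psi\|^2\le\|\psi_x\|^2,\qquad \kappa\|\psi_x\|^2\le\|\psi_{xx}\|^2,
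\end{equation}
the last under Neumann conditions. Let $E$ be the span of $\cos\big(k\pi(x+a)/2a\big)$, $0\le k<k_0$, and let $P$ be the orthogonal projection onto $E$. Put $f=u^2-v^2+\mu\eps+H^u$ and $g=1+H^v$. The Galerkin system is
\begin{equation}\label{eq:gal}
u'=u_{xx}+Pf(u,v,\eps),\qquad v'=\eps\big(v_{xx}+Pg(u,v,\eps)\big),\qquad u,v\in E.
\end{equation}
The first Fourier coefficients used in \cite{EK} are $\sqrt{2a}\,\bar u$ and $\sqrt{2a}\,\bar v$.

We also allow $k_0=\infty$, meaning $E=H^1(-a,a)$ and $P=\mathrm{id}$, which gives \eqref{eq:pde}. In that case there is a unique local solution, continuous in $H^1$. For $t>0$ it lies in $H^2$, satisfies the boundary conditions, and is continuously differentiable in $H^1$. It can be continued as long as it stays bounded in $H^1$ \cite[Sections 3.3 and 3.5]{Henry}.

Let $f_0(z,y)=z^2-y^2+H^u(z,y,0)$. The function $y^{-2}f_0(sy,y)=s^2-1+\cO(y)$ is smooth, so it has smooth zeros $s=\pm1+\cO(y)$. Hence the two attracting branches of constant equilibria form the graph of a Lipschitz function $\phi$, smooth on either side of $0$, with
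\[
f_0(\phi(y),y)=0,\qquad \phi(y)=-|y|+\cO(y^2).
\]

For $\rho>0$ and $0<\eta\le1/4$, define a box and an entry neighbourhood in $E\times E$ by
\begin{align*}
\cB&=\{-3\rho\le\bar u\le\rho,\ \ -2\rho\le\bar v\le\rho,\ \ [u],[v]\le\rho\},\\
\Din&=\{|\bar u+\rho|,\ |\bar v+\rho|,\ [u],\ [v]\le\eta\rho\}.
\end{align*}
The constants $C,c>0$ and those in $\cO(\cdot)$ may change from line to line. They depend only on $a,\mu,H^u,H^v$ and on the numbers $\lambda,\theta$ chosen below, and \emph{not} on $k_0,\rho,\eps$ or the solution. Throughout, $\rho$ is small in terms of the same data and $0<\eps\le\rho^3$.

Consider a solution starting in $\Din$, up to the first time $T$ at which it meets the boundary of $\cB$. In $\cB$ we have $|u|,|v|\le4\rho$ pointwise. On this range, \eqref{eq:hot} shows that
\begin{equation}\label{eq:small}
f_u,\ f_v,\ g_u,\ g_v,\ g-1,\ \partial_\eps H^u,\ \mathrm D^2_{(u,v)}H^u\quad\text{are all }\cO(\rho).
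\end{equation}
Since $P$ preserves means,
\begin{equation}\label{eq:vbar}
\bar v'=\eps(1+\cO(\rho))\in[\eps/2,2\eps],\qquad\text{and so}\qquad T\le6\rho/\eps.
\end{equation}
We abbreviate
\[
p=\|\tilde u\|,\qquad q=\|\tilde v\|,\qquad \delta=\big(q(0)^2+\eps\big)^{1/2}.
\]

\subsection{The higher modes}

\begin{lemma}\label{lem:modes}
On $(0,T]$ we have
\begin{gather}
(p^2)'\le-\kappa p^2+\rho q^2,\qquad (q^2)'\le\eps(-\kappa q^2+\rho p^2),\label{eq:energy}\\
q^2\le q(0)^2+\eps p(0)^2,\qquad p^2\le e^{-\kappa t}p(0)^2+q(0)^2+\eps p(0)^2.\label{eq:pq}
\end{gather}
The same inequalities hold with $[u],[v]$ in place of $p,q$. In particular,
\begin{equation}\label{eq:pqshort}
q\le\delta,\qquad p\le\delta+e^{-\kappa t/2},\qquad [u],[v]\le\rho/2.
\end{equation}
\end{lemma}

\begin{proof}
Test the first equation of \eqref{eq:gal} with $\tilde u$ and with $-u_{xx}$. The projection drops out, and
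\begin{align*}
\tfrac12(p^2)'&=-\|u_x\|^2+\langle f(u,v,\eps)-f(\bar u,\bar v,\eps),\tilde u\rangle,\\
\tfrac12(\|u_x\|^2)'&=-\|u_{xx}\|^2+\langle f_uu_x+f_vv_x,u_x\rangle.
\end{align*}
By \eqref{eq:poincare} and \eqref{eq:small}, the first right-hand side is at most $-\kappa p^2+C\rho(p+q)p$. The second has the same bound with $\|u_x\|,\|v_x\|$ in place of $p,q$. The equation for $v$ is treated identically, and Young's inequality gives \eqref{eq:energy}. For $\rho\le\kappa$ it follows that $(q^2+\eps p^2)'\le0$, which is the bound on $q$. Inserting this bound into the first inequality of \eqref{eq:energy} gives the bound on $p$.
\end{proof}

For $k_0<\infty$, let $\Lambda=\kappa(k_0-1)^2$ be the norm of $\partial_x^2$ on $E$. Then $\|\tilde v'\|\le\eps(\Lambda q+C\rho(p+q))$. Integrating with \eqref{eq:vbar}, \eqref{eq:pqshort} and $\eps\le\rho\delta$ gives
\begin{equation}\label{eq:drift}
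\|\tilde v(t)-\tilde v(0)\|\le C(1+\Lambda)\rho\delta.
\end{equation}

\subsection{The first mode}

Define the \emph{corrected mean}
\[
w=\bar u+K(p^2+q^2)\ge\bar u.
\]
Any constant $K\ge2/\kappa$ will do here. Its value is fixed in \eqref{eq:K}, in terms of $a$ and $H^u$ alone.

\begin{lemma}\label{lem:mean}
On $(0,T]$ we have
\begin{align}
\bar u'&\ge f_0(\bar u,\bar v)+(\mu-C\rho)\eps-(1+C\rho)q^2,\label{eq:lower}\\
w'&\le f_0(w,\bar v)+(\mu+C\rho)\eps-(1-C\rho)q^2.\label{eq:upper}
\end{align}
At time $T$, either $\bar u=\rho$ or $\bar v=\rho$.
\end{lemma}

\begin{proof}
Take the mean of the first equation in \eqref{eq:gal} and expand $H^u$ about $(\bar u,\bar v)$. The linear terms have mean zero, so \eqref{eq:small} gives
\[
\bar u'=f_0(\bar u,\bar v)+\mu\eps+p^2-q^2+\cO\big(\rho(\eps+p^2+q^2)\big).
\]
This implies \eqref{eq:lower}. By \eqref{eq:energy},
\[
K(p^2+q^2)'\le-2p^2+C\rho(p^2+q^2).
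\]
Adding the two displays and using $f_0(\bar u,\bar v)=f_0(w,\bar v)+\cO(\rho(p^2+q^2))$ gives \eqref{eq:upper}.

The faces $[u]=\rho$, $[v]=\rho$ and $\bar v=-2\rho$ of $\cB$ are excluded by \eqref{eq:pqshort} and \eqref{eq:vbar}. On the face $\bar u=-3\rho$, \eqref{eq:lower} and $q\le\rho/2$ give $\bar u'\ge4\rho^2-C\rho^3>0$, so it is not reached either.
\end{proof}

\section{Barrier analysis through the singularity}\label{sec:barrier}

The barrier will have a slope $\lambda>0$, $\lambda\ne1$. Given $\lambda$, we take
\begin{equation}\label{eq:eta}
\eta=\frac{|1-\lambda|}{4(1+\lambda)}.
\end{equation}
Then both $\bar u(0)-\lambda\bar v(0)$ and $w(0)-\lambda\bar v(0)$ have the sign of $\lambda-1$. Indeed, they differ from $(\lambda-1)\rho$ by at most $\frac14|\lambda-1|\rho+\cO(\rho^2)$. We also note that $\bar v\le-\rho/2$ for $t\le\eps^{-1/2}$, by \eqref{eq:vbar}.

\subsection{Tracking the attracting branches}

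\begin{lemma}\label{lem:tube}
Fix $\nu\in[0,1)$ and suppose that $w\le\nu|\bar v|$ on $[0,t_1]\subset[0,T]$. Then, with $C$ depending also on $\nu$,
\begin{equation}\label{eq:tube}
w\le\phi(\bar v)+C\sqrt\eps,\qquad \|u-\phi(\bar v)\|+\|\tilde v\|\le C\delta\qquad\text{for }\eps^{-1/2}\le t\le t_1.
\end{equation}
\end{lemma}

\begin{proof}
Subtracting $f_0(\phi(y),y)=0$ gives
\[
f_0(z,y)=(z-\phi(y))\big(z-|y|+\cO(z^2+y^2)\big).
\]
If $z\le\nu|y|$, then $z-|y|\le-\frac12(1-\nu)(|z|+|y|)$. For $z,y=\cO(\rho)$, the second factor is therefore at most $-c|z-\phi(y)|$. We apply this with $y=\bar v$ and $z=w$ or $z=\bar u$. Since $\phi(\bar v)'=\cO(\eps)$, Lemma~\ref{lem:mean} shows that $\xi_1=w-\phi(\bar v)$ and $\xi_2=\phi(\bar v)-\bar u$ satisfy
\[
\xi_1'\le-c\xi_1^2+C\eps\ \text{ where }\xi_1>0,\qquad \xi_2'\le-c\xi_2^2+C\delta^2\ \text{ where }\xi_2>0.
\]
(Derivatives are one-sided at the instant when $\bar v=0$.) If $cA^2>B$ and $A>0$, then $A+1/(ct)$ is a strict supersolution of $\xi'=-c\xi^2+B$, and it is infinite at $t=0$. Hence $\xi_1\le C(\sqrt\eps+1/t)$ and $\xi_2\le C(\delta+1/t)$. Together with $\bar u\le w$ and \eqref{eq:pqshort}, this gives \eqref{eq:tube}.
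\end{proof}

\subsection{Exchange of stability}

\begin{proposition}\label{prop:exchange}
Let $\mu<1$ and fix $\lambda\in(\max\{\mu,0\},1)$. Every solution starting in $\Din$ satisfies $w<\lambda\bar v$ on $[0,T]$ and $\bar v(T)=\rho$. Moreover, \eqref{eq:tube} holds with $t_1=T$.
\end{proposition}

\begin{proof}
Initially $w<\lambda\bar v$. Whenever $w=\lambda\bar v$, \eqref{eq:upper} and \eqref{eq:vbar} give
\[
(w-\lambda\bar v)'\le(\lambda^2-1+C\rho)\bar v^2+(\mu-\lambda+C\rho)\eps<0.
\]
So the line is never reached. In particular $\bar u<\rho$, which forces $\bar v(T)=\rho$. Lemma~\ref{lem:tube} applies with $\nu=\lambda$.
\end{proof}

\subsection{The jump}

\begin{proposition}\label{prop:jump}
Let $\mu>1$ and $0<\theta<\mu-1$, and fix $\lambda\in(1,\mu-\theta)$. Every solution starting in $\Din$ with $q(0)^2\le\theta\eps$ satisfies
\[
\bar u(T)=\rho,\qquad \|u(T)-\rho\|+\|v(T)\|\le C\sqrt\eps.
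\]
For $\eps^{-1/2}\le t\le T$ it stays within $L^2$-distance $C\sqrt\eps$ of the set of constant pairs
\begin{equation}\label{eq:path}
\{(\phi(y),y):-2\rho\le y\le0\}\cup\{(z,0):0\le z\le\rho\}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:pq}, $q^2\le(\theta+\rho^2)\eps$. Hence \eqref{eq:lower} becomes
\begin{equation}\label{eq:lower2}
\bar u'\ge f_0(\bar u,\bar v)+(\mu-\theta-C\rho)\eps.
\end{equation}
Initially $\bar u>\lambda\bar v$, and whenever $\bar u=\lambda\bar v$,
\[
(\bar u-\lambda\bar v)'\ge(\lambda^2-1-C\rho)\bar v^2+(\mu-\theta-\lambda-C\rho)\eps>0.
\]
So $\bar u>\lambda\bar v$ throughout. In particular $\bar v<\rho$, which forces $\bar u(T)=\rho$.

Once $\bar v\ge0$, we have $0\le\bar v<\bar u/\lambda$, and \eqref{eq:lower2} gives $\bar u'\ge c(\bar u^2+\eps)$. This can hold for a time at most $\int_0^\infty dz/(c(z^2+\eps))=\pi/(2c\sqrt\eps)$. Thus $\bar v\le C\sqrt\eps$ on $[0,T]$.

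Put $y_*=-2\sqrt{\mu\eps}$. If $w=0$ and $\bar v\le y_*$, then \eqref{eq:upper} gives $w'\le-(1-C\rho)\bar v^2+(\mu+C\rho)\eps<0$. As $w(0)<0$, we have $w<0$ as long as $\bar v\le y_*$. During this stage the solution does not exit, and Lemma~\ref{lem:tube} applies with $\nu=0$ and $\delta\le C\sqrt\eps$. Afterwards $|\bar v|\le C\sqrt\eps$ and $\bar u>\lambda\bar v\ge-C\sqrt\eps$, while $p,q\le C\sqrt\eps$ by \eqref{eq:pqshort}.
\end{proof}

The bound on the variance cannot be relaxed.

\begin{proposition}\label{prop:sharp}
Let $2\le k_0<\infty$, $\mu>1$ and $\theta>\mu-1$, and fix $\lambda\in(\max\{\mu-\theta,0\},1)$. If $\rho$ is small in terms of $k_0$ as well, every solution starting in $\Din$ with $q(0)^2\ge\theta\eps$ satisfies the conclusions of Proposition~\ref{prop:exchange}.
\end{proposition}

\begin{proof}
Now $\delta\le Cq(0)$, so \eqref{eq:drift} gives $q^2\ge(1-C(1+\Lambda)\rho)\theta\eps$. Then \eqref{eq:upper} yields $w'\le f_0(w,\bar v)+(\mu-\theta+C(1+\Lambda)\rho)\eps$. The proof of Proposition~\ref{prop:exchange} applies with $\mu-\theta$ in place of $\mu$.
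\end{proof}

\section{Continuation of the slow manifolds}\label{sec:manifolds}

The route through the singularity is now known. It remains to compare the outgoing solutions with the slow manifolds of the branch $u\approx-v<0$. In this section $k_0<\infty$, so all norms on $E$ are equivalent. We choose $\rho$ small in terms of $k_0$, then $r>0$ small, and finally $\eps\le r^2$ small.

\subsection{Slow manifolds away from the origin}

At a constant equilibrium $(\phi(y),y)$ with $y\ne0$ small, the fast linearization $\partial_x^2-2|y|+\cO(y^2)$ is negative definite. By the implicit function theorem, the nearby equilibria for $\eps=0$ form a smooth, normally attracting graph $u=h_0(v)$ over
\[
W^\pm=\{v\in E:\ \rho/4\le\pm\bar v\le2\rho,\ \|\tilde v\|\le2r\},
\]
with $h_0(y)=\phi(y)$ for constant $y$. A \emph{slow manifold} is a locally invariant $C^1$ graph $u=h(v)$, given for all small $\eps$, with
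\begin{equation}\label{eq:slow}
\|h-h_0\|\le L\eps,\qquad \|\mathrm Dh\|\le L
\end{equation}
for some $L$ independent of $\eps$. Fenichel's theorem \cite{Fen,Jones} states that such a graph exists over any compact normally hyperbolic piece of $u=h_0(v)$. It is not unique. Let $\Sm$ and $\Sp$ be any slow manifolds over $W^-$ and $W^+$, with graph maps $h^-$ and $h^+$. Put
\[
\Din(s)=\Din\cap\{\|\tilde v\|\le s\},\qquad \Gamma=\Sm\cap\{\bar v=-\rho,\ \|\tilde v\|\le r\}.
\]
Since $h_0(-\rho)=-\rho+\cO(\rho^2)$, the disc $\Gamma$ lies in $\Din(r)$. Solutions starting in $\Din(r)$ have $q\le\delta\le2r$.

\begin{lemma}\label{lem:attract}
Let $\mu<1$. Solutions starting in $\Din(r)$ satisfy $\|u-h^+(v)\|\le e^{-\rho^2/(64\eps)}$ while $\rho/2\le\bar v\le\rho$.
\end{lemma}

\begin{proof}
Let $\bar v\ge\rho/4$. By Proposition~\ref{prop:exchange} and \eqref{eq:slow}, $u$ and $h^+(v)$ are uniformly as close to $\phi(\bar v)$, and $v$ to $\bar v$, as we wish. Hence $f_u\le-\rho/4$ on the segment between $(u,v)$ and $(h^+(v),v)$. By invariance of the graph, $z=u-h^+(v)$ solves
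\[
z'=z_{xx}+P\big(f(u,v,\eps)-f(h^+(v),v,\eps)\big)-\eps\,\mathrm Dh^+(v)P\big(g(u,v,\eps)-g(h^+(v),v,\eps)\big).
\]
So $\|z\|$ decays at rate at least $\rho/4-CL\eps\ge\rho/8$. It takes time at least $\rho/(8\eps)$ for $\bar v$ to go from $\rho/4$ to $\rho/2$.
\end{proof}

\subsection{The continuation is a slow manifold}

For $\mu<1$, let $\cM$ be the union of the orbit segments that start in $\Gamma$ and end at $\bar v=\rho$. As $\bar v'>0$, this is a compact $C^1$ manifold of dimension $k_0$, parametrized by $\Gamma\times[-\rho,\rho]$.

\begin{proposition}\label{prop:graph}
$\cM$ contains a slow manifold over $W=\{v\in E:\rho/2\le\bar v\le\rho,\ \|\tilde v\|\le r/2\}$.
\end{proposition}

\begin{proof}
\emph{Step 1: the fast linearization.} Let $m=f_u(u,v,\eps)$ along an orbit in $\cM$. For $U\in E$, \eqref{eq:poincare} gives
\[
\langle\tilde mU,U\rangle=\langle\tilde m(U+\bar U),\tilde U\rangle\le4a\|\tilde m\|\|U\|\|U_x\|\le\|U_x\|^2+4a^2\|\tilde m\|^2\|U\|^2.
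\]
Hence $\langle U_{xx}+mU,U\rangle\le\alpha\|U\|^2$, where $\alpha=\bar m+4a^2\|\tilde m\|^2$. We have $m=2u+\cO(u^2+v^2+\eps)$ and $\|\tilde m\|\le C(p+q)$. So there is $K\ge2/\kappa$, depending only on $a$ and $H^u$, such that
\begin{equation}\label{eq:K}
\alpha\le2\bar u+K(\bar u^2+\bar v^2+\eps+p^2+q^2).
\end{equation}
This is the $K$ used to define $w$. Since $\bar u^2\le w^2+C\rho(p^2+q^2)$ and $K|w|\le1$,
\[
\alpha\le2w+K(w^2+\bar v^2+\eps)\le\max\{w,3w\}+K(\bar v^2+\eps).
\]
Proposition~\ref{prop:exchange} gives $w<\lambda\bar v$ for $\bar v\le0$, and $w\le\phi(\bar v)+C\sqrt\eps$ for $\bar v\ge0$. Therefore $\alpha\le C\sqrt\eps-c|\bar v|$ on $[0,T]$.

\emph{Step 2: the slope.} A nonzero tangent vector of $\cM$ is the value of a solution $(U,V)$ of the variational equation that is initially tangent to $\Sm$. By Step 1 and \eqref{eq:small}, almost everywhere
\[
\|U\|'\le\alpha\|U\|+C\rho\|V\|,\qquad \|V\|'\ge-\eps(\Lambda+C\rho)\|V\|-C\rho\eps\|U\|.
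\]
The slope $R=\|U\|/\|V\|$ has $R(0)\le L$, and $V$ cannot vanish while $R$ is bounded. Take $\Lambda\sqrt\eps\le1$. As long as $R\le\eps^{-1/2}$, we obtain
\begin{equation}\label{eq:R}
R'\le(C\sqrt\eps-c|\bar v|)R+C\rho.
\end{equation}
Since $\bar v'\ge\eps/2$, we have $\int_s^t|\bar v|\ge\eps(t-s)^2/8$. The integrating factor of \eqref{eq:R} from $s$ to $t$ is thus at most $\exp(C\sigma-c\sigma^2/8)\le C'e^{-\sigma}$, where $\sigma=\sqrt\eps\,(t-s)$. It follows that
\[
R\le CL+C\rho\,\eps^{-1/2}<\eps^{-1/2},
\]
so \eqref{eq:R} holds on all of $[0,T]$. For $\bar v\ge\rho/4$ it gives $R'\le-c\rho R+C\rho$. Hence $R\le C+\eps^{-1/2}e^{-c\rho^2/\eps}\le C+1$ for $\bar v\ge\rho/2$.

\emph{Step 3: the graph.} By \eqref{eq:drift}, $\|\tilde v(t)-\tilde v(0)\|\le r/4$ on $\cM$. So the compact set $\cM_W=\cM\cap\{v\in W\}$ is nonempty and misses the orbits that start on the rim $\|\tilde v\|=r$ of $\Gamma$. By Step 2 and the inverse function theorem, $(u,v)\mapsto v$ is a local homeomorphism $\cM_W\to W$. By compactness it is a covering. As $W$ is convex, each sheet is the graph of a $C^1$ map $h$ on $W$. The sheet is open in $\cM_W$ and hence locally invariant. Step 2 bounds $\mathrm Dh$, and Lemma~\ref{lem:attract} gives $\|h-h_0\|\le(L+1)\eps$.
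\end{proof}

\section{Main result with proof}\label{sec:main}

Let $\Da=\cB\cap\{\bar v=\rho\}$ and $\De=\cB\cap\{\bar u=\rho\}$. Let $\Pi_{\mathrm a}$ and $\Pi_{\mathrm e}$ be the transition maps of \eqref{eq:gal} from $\Din$ to these sections.

\begin{theorem}[Detailed version of Theorem~\ref{thm:main}]\label{thm:detail}
Fix $\mu\ne1$ and, if $\mu>1$, a number $\theta\in(0,\mu-1)$. There are $\eta,\rho_0,C>0$ such that the following holds for all $k_0\in\N\cup\{\infty\}$, $0<\rho\le\rho_0$ and $0<\eps\le\rho^3$.
\begin{enumerate}
\item[(T1)] If $\mu<1$, then $\Pi_{\mathrm a}$ is defined on all of $\Din$. From time $\eps^{-1/2}$ until it reaches $\Da$, each solution satisfies
\[
\|u-\phi(\bar v)\|+\|\tilde v\|\le C\big(\sqrt\eps+\|\tilde v(0)\|\big).
\]
\item[(T2)] If $\mu>1$, then $\Pi_{\mathrm e}$ is defined on $\Din(\sqrt{\theta\eps})$. From time $\eps^{-1/2}$ on, these solutions stay within $C\sqrt\eps$ of the set \eqref{eq:path}. They reach $\De$ within $C\sqrt\eps$ of $(\rho,0)$.
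\end{enumerate}
If $k_0<\infty$ and $\rho$ is small in terms of $k_0$, then there is $r>0$ such that, for any choice of $\Sm$ and all sufficiently small $\eps$:
\begin{enumerate}
\item[(S1)] If $\mu<1$, the continuation of $\Sm\cap\Din(r)$ obeys (T1). The image $\Pi_{\mathrm a}(\Din(r))$ lies within $e^{-\rho^2/(64\eps)}$ of any given $\Sp$. Moreover, $\Sp$ can be chosen, over $W$, so that
\[
\Sp\cap\Da\subset\Pi_{\mathrm a}\big(\Sm\cap\Din(r)\big).
\]
\item[(S2)] If $\mu>1$, the set $\Sm\cap\Din(\sqrt{\theta\eps})$ is nonempty and its continuation obeys (T2). In particular, it meets $\De$ in a subset of $\Pi_{\mathrm e}(\Din(\sqrt{\theta\eps}))$, within $C\sqrt\eps$ of $(\rho,0)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $\lambda$ as in Proposition~\ref{prop:exchange} or~\ref{prop:jump}, and $\eta$ by \eqref{eq:eta}. These two propositions are (T1) and (T2). Statement (S1) follows from (T1), Lemma~\ref{lem:attract} and Proposition~\ref{prop:graph}. Statement (S2) follows from (T2) and $\Gamma\subset\Din$.
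\end{proof}

\begin{remark}\label{rem:compare}
Statements (S1) and (S2) are the two assertions of \cite[Theorem 5.1]{EK}, with $\cO(\eps^{1/4})$ improved to $\cO(\eps^{1/2})$. Two points are left implicit there.

First, slow manifolds are not unique, so the containment for $\mu<1$ refers to a suitable choice of $\Sp$. We prove it for such a choice, and exponential closeness for every choice.

Second, the entry neighbourhood is only required to be small. For both signs of $\mu-1$, the proof in \cite[Section 4.2]{EK} imposes $\sum_{k\ge2}v_{k,2}^2<2a_2|\mu-1|$ on entering the rescaling chart, where $v_k=\eps^{3/8}v_{k,2}$ and $a=\eps^{-1/4}a_2$. In our notation this reads $\|\tilde v\|^2<|\mu-1|\eps$, which is the condition in (S2). By \eqref{eq:drift}, for small $\rho$ it does not matter at which stage of the passage such a bound is imposed. For $k_0\ge2$, Proposition~\ref{prop:sharp} shows that the constant $\mu-1$ is sharp. In particular, every $\eps$-independent neighbourhood of the constant functions contains points of $\Sm$ that do not jump.
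\end{remark}

\section{Conclusion \& Outlook}\label{sec:end}

The passage through the transcritical point is decided by the inequalities \eqref{eq:lower}--\eqref{eq:upper} and one straight line. They show that the higher modes act through the effective parameter $\mu-\|\tilde v\|^2/\eps$, so that spatial variation of the slow variable favours exchange of stability.

The estimates for solutions hold for the PDE, including solutions on the slow manifolds of \cite{HK} that meet the entry sets. The graph property in Proposition~\ref{prop:graph} uses the bound $\Lambda$, and we do not claim it uniformly in $k_0$. The borderline regime $\|\tilde v\|^2\approx(\mu-1)\eps$, where canards are expected, is not treated here.

\end{document}
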